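\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\UU}{\mathbb U}
\newcommand{\ctr}{\mathbin{\lrcorner}}

\title{Deformation of maps between minimal K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hacon and Wang have recently shown that a compact K\"ahler manifold with nef canonical bundle can be approximated by projective manifolds. We prove that every surjective holomorphic map between two such manifolds can be approximated by morphisms of projective manifolds. More generally, all diagrams of such maps with a given shape can be approximated if and only if the shape is a rooted forest. For embeddings the statement fails, already at the level of fundamental groups.
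\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kodaira's problem asks whether a compact K\"ahler manifold has arbitrarily small projective deformations. The answer is negative in general \cite{Voi04}, and Cao \cite{Cao} proposed to study the problem under a sign condition on the canonical bundle. Call a compact K\"ahler manifold \emph{minimal} if its canonical bundle is nef. After the work of Graf \cite{Gra}, Lin \cite{Lin} and Bakker--Guenancia--Lehn \cite{BGL}, Hacon and Wang \cite{HW} proved Peternell's conjecture that minimal manifolds can always be approximated by projective ones.

This article deals with the same problem for holomorphic maps. A special case occurs in \cite[Proposition 4.2]{Cao}, where a Fano fibration is deformed together with its base, a torus quotient. The deformations of \cite{HW} preserve a fibration over a fixed projective variety. If the target is not projective, however, it has to move, and a general deformation of the target does not lift to the source. For example, a branched covering can follow only if its branch divisor survives. Moreover, Voisin's counterexamples are built from maps between tori, so some systems of maps cannot be approximated. We determine which shapes of systems always can.

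\begin{defn}
Let $Q$ be a finite quiver, that is, a finite directed graph. A \emph{diagram of shape $Q$} assigns a connected compact complex manifold $X_v$ to each vertex $v$ and a holomorphic map $X_v\to X_w$ to each arrow $v\to w$. We call $Q$ a \emph{rooted forest} if it has no oriented cycle and at most one arrow leaves each vertex. A connected rooted forest is a \emph{rooted tree}, and its \emph{root} is the vertex that no arrow leaves.
\end{defn}

\begin{defn}
A \emph{deformation} of a diagram over a germ of complex space $(\Delta,0)$ consists of deformations $\mathcal X_v\to\Delta$ of the vertices and of morphisms over $\Delta$ extending the arrows. It is an \emph{algebraic approximation} if there is a sequence $s_i\to0$ such that all the manifolds $X_{v,s_i}$ are projective.
\end{defn}

\begin{main}
Every surjective holomorphic map between minimal compact K\"ahler manifolds has an algebraic approximation. More generally, for a finite quiver $Q$ the following are equivalent.

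$(i)$ Every diagram of shape $Q$ whose vertices are minimal and whose arrows are surjective has an algebraic approximation.

$(ii)$ $Q$ is a rooted forest.
\end{main}

The maps need not be flat or have connected fibers. The quiver with one vertex and no arrow gives the smooth case of Peternell's conjecture.

Surjectivity cannot be dropped. Every K\"ahler group is the fundamental group of a projective manifold \cite{JL}, but the corresponding statement for homomorphisms is false.

\begin{thm}\label{embedding}
There is an embedding $j:T\to Y$ of a two-dimensional complex torus in a compact flat K\"ahler manifold such that $j_*:\pi_1(T)\to\pi_1(Y)$ is not isomorphic to the homomorphism induced by any morphism of projective manifolds.
\end{thm}

The positive part of the Main Theorem is proved from the root upwards. Every compact K\"ahler manifold $Y$ has a largest \emph{holomorphic} projective quotient $h:Y\to B$, which we call its projective reduction (Proposition \ref{reduction}). The inductive step is the following.

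\begin{thm}\label{tree}
Consider a diagram of minimal manifolds and surjective maps whose shape is a rooted tree, with root $Y$. It has a deformation over a smooth germ such that the projective reductions of all the vertices extend with fixed targets, and $Y_{s_i}$ is projective for some sequence $s_i\to0$.
\end{thm}

Let us outline the proof. Hacon and Wang deform $Y$ by regluing it along vector fields and Hamiltonian vector fields that are tangent to the fibers of a Calabi--Yau fibration. Such fields do not lift to the source in general. We use only \emph{inert} fields, namely those whose contraction with the differential of every meromorphic function on $Y$ is zero. Two things have to be proved.

First, there are enough inert fields to reach projective manifolds. The main point is that every global bivector field tangent to the fibers of $h$ is inert (Theorem \ref{inert}). Otherwise we extend a family of abelian varieties across the singular fibers of $h$, or split off a hyperk\"ahler factor, and obtain a projective quotient larger than $B$.

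Second, inert fields lift along every surjective map from a minimal manifold (Proposition \ref{lift}). On a smooth fiber this comes from the Beauville--Bogomolov decomposition. To cross the singular fibers, we express the lift by a polynomial in an endomorphism of a higher direct image.

We use two recent preprints: \cite{HW}, which relies on the abundance theorem for K\"ahler manifolds, and \cite{OAI}, which is needed only for hyperk\"ahler factors. The statements are recalled below. Smoothness is used in Section 3, and we do not treat singular minimal models or meromorphic maps.

Section 2 collects the tools. Section 3 proves the theorem on bivector fields, and Section 4 the lifting proposition. Section 5 contains the proofs of Theorem \ref{tree} and of $(ii)\Rightarrow(i)$. The converse and Theorem \ref{embedding} are proved in Section 6.

\section{Preliminaries}

\begin{prop}\label{reduction}
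A compact K\"ahler manifold $Y$ has a surjective holomorphic map $h:Y\to B$, with connected fibers and $B$ normal and projective, through which every holomorphic map from $Y$ to a projective variety factors. If $Y_1\to Y$ is finite \'etale, the corresponding map for $Y_1$ is the Stein factorization of $Y_1\to B$. If $Y$ is minimal, a positive power of $K_Y$ is the pullback of a globally generated line bundle on $B$.
\end{prop}

\begin{proof}
Choose finitely many holomorphic maps $\varphi_i$ from $Y$ to projective spaces whose hyperplane classes span the subspace of $H^2(Y,\RR)$ generated by all such classes. Let $h$ be the Stein factorization of their product. Let $\varphi:Y\to\mathbb P^N$ be holomorphic, let $W$ be a component of dimension $k>0$ of a fiber of $h$, and let $\omega$ be a K\"ahler form. Then $\int_W\varphi^*\omega_{FS}\wedge\omega^{k-1}=0$, because this holds for each $\varphi_i$. So $\varphi$ is constant on the fibers of $h$ and factors through $B$.

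A holomorphic map from $Y_1$ to a projective variety induces a holomorphic map from $Y$ to a symmetric power of that variety. This gives the second assertion. The last one follows from the semiampleness of $K_Y$ \cite[Lemma 1.5]{HW}.
\end{proof}

From now on $Y$ is minimal. Let $\cT^q_Y$ be the sheaf on $B$ whose sections over $U$ are the holomorphic $q$-vector fields on $h^{-1}(U)$ tangent to the smooth fibers. For $c\in H^1(Y,\Omega^1_Y)$, contraction with $c^q$ defines
$$C_q(c):\cT_Y^q\longrightarrow R^qh_*\cO_Y .$$

\begin{thm}[{\cite[Lemmas 2.1 and 2.3]{HW}}]\label{HWthm}
For $q\geq1$ the sheaf $R^qh_*\cO_Y$ is torsion-free, and $C_q(\kappa)$ is an isomorphism for every K\"ahler class $\kappa$. The Schouten bracket of any two local sections of $\bigoplus_{q\geq1}\cT_Y^q$ is zero.
\end{thm}

The next two lemmas allow us to work with classes $c$ that are only semipositive.

\begin{lemma}\label{positive}
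Let $\varphi:F\to W$ be a holomorphic map of compact K\"ahler manifolds with K\"ahler classes $\kappa$ and $\kappa_W$, and suppose that $c_1(F)_\RR=0$. Then the endomorphism $E=C_q(\kappa)^{-1}C_q(\varphi^*\kappa_W)$ of $H^0(F,\wedge^qT_F)$ is diagonalizable, and $\ker E=\{\xi: d\varphi(\xi)=0\}$.
\end{lemma}

\begin{proof}
Let $\omega\in\kappa$ be Ricci-flat and let $\omega_W\in\kappa_W$ be K\"ahler. By Bochner's principle, $C_q(\kappa)$ identifies holomorphic $q$-vector fields with harmonic $(0,q)$-forms, both being parallel. Diagonalizing $\varphi^*\omega_W$ with respect to $\omega$ at each point, we get
$$\big\langle C_q(\kappa)E\xi,\,C_q(\kappa)\xi'\big\rangle
=\int_F\langle \xi\ctr\varphi^*\omega_W^q,\ \xi'\ctr\omega^q\rangle
=\lambda\int_F\langle d\varphi(\xi),d\varphi(\xi')\rangle_{\omega_W}$$
with a constant $\lambda>0$. Hence $E$ is self-adjoint and has the stated kernel.
\end{proof}

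\begin{lemma}\label{polynomial}
Let $E$ be an endomorphism of a torsion-free coherent sheaf on a normal projective variety, diagonalizable at very general points. Then the sheaf is $\ker E\oplus\im E$, and the projection onto $\im E$ is $E\rho(E)$ for some $\rho\in\CC[t]$.
\end{lemma}

\begin{proof}
The coefficients of the characteristic polynomial are holomorphic outside codimension two, hence constant. Write this polynomial as $t^k\chi(t)$ with $\chi(0)\neq0$. Then $E\chi(E)$ vanishes at very general points, hence everywhere. Define $\rho$ by $t\rho(t)=1-\chi(t)/\chi(0)$.
\end{proof}

We now compare $h$ with the algebraic reduction $a:Y\dashrightarrow A$. Choose $A\subset\mathbb P^N$ smooth and such that $b:A\to B$ is a morphism. The map $a$ is given by sections $s_0,\dots,s_N$ of a line bundle $L$, without common divisor. Let $\mu:\widetilde Y\to Y$ be the functorial principalization of their base ideal \cite{Wlo}. The manifold $\widetilde Y$ is K\"ahler, and $\widetilde a=a\circ\mu$ is holomorphic with connected fibers. Put
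$$\theta_Y=c_1(L),\qquad \cS_Y=\ker C_1(\theta_Y)\subset\cT^1_Y .$$

Let $G$ be a smooth fiber of $h$. By \cite{Bea} it has a finite \'etale Galois cover $\widehat G=T\times M$, where $T$ is a torus and $M$ is a product of simply connected manifolds with irreducible Ricci-flat holonomy. Holomorphic vector fields and $1$-forms on $\widehat G$ come from $T$. A bivector field is the sum of one on $T$ and one on $M$, and the latter is a combination of the inverse symplectic forms of the hyperk\"ahler factors.

For $G$ very general, the pullback of $L$ to $\widehat G$ is $L_T\boxtimes L_M$ with both factors effective. So $L_T$ is the pullback of an ample line bundle on a quotient torus $T/S$.

\begin{prop}\label{algebraic}
$(i)$ For $G$ very general, at a general point of $\widehat G$ we have
$$\Lie S\subset\ker da\subset\Lie S\oplus T_M .$$

$(ii)$ The sections of $\cS_Y$ are the inert sections of $\cT^1_Y$.

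$(iii)$ The pullback $Rb_*\cO_A\to Rh_*\cO_Y$ has a left inverse, and
$$R^1h_*\cO_Y=C_1(\kappa)\cS_Y\oplus\im C_1(\theta_Y),\qquad \im C_1(\theta_Y)\subset R^1b_*\cO_A .$$
\end{prop}

\begin{proof}
$(i)$ The sections of $L_T$ come from $T/S$, which gives the first inclusion. The function field of $T/S$ is generated by ratios of sections of $L^3$ on $\widehat G$. The elementary symmetric functions of the Galois conjugates of such a ratio are ratios of sections of some $L^m|_G$. These extend to meromorphic functions on $Y$, since $h_*L^m$ becomes globally generated after an ample twist and commutes with base change at a very general point. So the functions on $T/S$ are algebraic over those coming from $A$. This gives the second inclusion.

$(ii)$ On vector fields of $\widehat G$, contraction with $\theta_Y$ agrees with contraction with the pullback of a K\"ahler class of $T/S$. By Lemma \ref{positive}, the operator $C_1(\kappa)^{-1}C_1(\theta_Y)$ on these fields is diagonalizable with kernel $\Lie S$. Now use $(i)$.

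$(iii)$ Let $d$ be the relative dimension of $\widetilde a$, and let $\omega$ be a K\"ahler form on $\widetilde Y$. Up to a positive constant, $\eta\mapsto\widetilde a_*(\eta\wedge\omega^d)$ is a left inverse of $\cO_A\to R\widetilde a_*\cO_{\widetilde Y}$ on Dolbeault complexes. Apply $Rb_*$. The decomposition follows from Lemma \ref{polynomial}.

Since $R^1b_*\cO_A$ is a summand of a torsion-free sheaf, the last inclusion can be checked on a very general $G$. There, the image of $C_1(\theta_Y)$ consists of conjugates of holomorphic $1$-forms vanishing on $\Lie S$. By $(i)$ such a form vanishes on the fibers of $a$, so it comes from the fiber of $b$.
\end{proof}

Next comes a relative form of the density criterion \cite[Proposition 5.20]{Voi02}. The use of fiber integration is taken from \cite{HW}.

\begin{prop}\label{density}
Let $p:W\to A$ be a surjective map from a compact K\"ahler manifold to a projective manifold. Consider a deformation of $W$ over a smooth germ $\Delta$ to which $p$ extends, and let $V$ be the image of its Kodaira--Spencer map. Suppose that
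$$V\ctr\kappa+p^*H^2(A,\cO_A)=H^2(W,\cO_W)$$
for some nef class $\kappa$. Then $W_{s_i}$ is projective for a sequence $s_i\to0$.
\end{prop}

\begin{proof}
The hypothesis is open in $\kappa$, so we may take $\kappa$ K\"ahler. To $(s,\beta,\alpha)\in\Delta\times H^2(A,\RR)\times H^2(W,\RR)$ associate the image of $\alpha-p^*\beta$ in $H^2(W_s,\cO)$. This section of a vector bundle vanishes at $(0,0,\kappa)$. By Griffiths' formula and the hypothesis, its derivative in $(s,\beta)$ is surjective there.

Hence for a rational class $\alpha$ near $\kappa$ there are $s$ and $\beta$, tending to $0$ as $\alpha\to\kappa$, such that $\omega=\alpha-p_s^*\beta$ is of type $(1,1)$ on $W_s$. It is K\"ahler, being close to $\kappa$. Let $d=\dim W-\dim A$. The number $v=p_{s*}\alpha^d=p_{s*}\omega^d$ is rational and positive, and
$$\beta':=\frac{p_{s*}\alpha^{d+1}}{(d+1)v}=\beta+\gamma,\qquad
\gamma=\frac{p_{s*}\omega^{d+1}}{(d+1)v}\in H^{1,1}(A,\RR).$$
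Choose an ample class $H$ with $H-\gamma$ K\"ahler. Then $\alpha+p_s^*(H-\beta')=\omega+p_s^*(H-\gamma)$ is a rational K\"ahler class on $W_s$.
\end{proof}

\begin{lemma}\label{versal}
$(i)$ Suppose that a diagram, together with some maps from its vertices to fixed compact spaces, has a formal deformation over $\CC[[z_1,\dots,z_m]]$. Then it has a deformation over $(\CC^m,0)$ that agrees with the formal one to first order.

$(ii)$ Suppose that a diagram has a deformation whose members over some sequence $s_i\to0$ have algebraic approximations. Then it has an algebraic approximation.
\end{lemma}

\begin{proof}
Over the product of the Kuranishi spaces of the vertices, form the fiber product $\mathcal M$ of the relative spaces of morphisms corresponding to the given maps \cite{Pou}. A formal deformation is induced by a formal map to $\mathcal M$, so $(i)$ follows from Artin's theorem \cite{Art}.

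Kuranishi families are complete at all points near the origin \cite{Kur}, hence so is the family over $\mathcal M$. In $(ii)$, the images of the $s_i$ therefore lie in the closure of the set of points of $\mathcal M$ where all vertices are projective. So does their limit.
\end{proof}

\section{Bivector fields on minimal manifolds}

We need two known results.

\begin{thm}[{\cite{DPPT}}]\label{weinstein}
Let $Y$ be a compact K\"ahler Poisson manifold with a compact symplectic leaf whose fundamental group is finite, and let $M$ be the universal cover of this leaf. Then there are a compact K\"ahler Poisson manifold $Y'$ and a finite \'etale Poisson map $M\times Y'\to Y$.
\end{thm}

\begin{lemma}\label{HK}
An irreducible hyperk\"ahler manifold with a nonconstant meromorphic function has a nonconstant holomorphic map to a projective variety.
\end{lemma}

\begin{proof}
We may assume that the manifold is not projective. Then it carries a nef line bundle with nonzero Chern class \cite{COP}. By \cite{OAI}, if $N$ is a nef line bundle on a compact K\"ahler manifold with $K$ pseudo-effective and $K+N$ nef, then $c_1(K+N)$ is the class of a semiample $\QQ$-line bundle. Here $K$ is trivial.
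\end{proof}

\begin{thm}\label{inert}
Let $Y$ be minimal, with projective reduction $h:Y\to B$. Every $P\in H^0(B,\cT^2_Y)$ is inert.
\end{thm}

\begin{proof}
By Proposition \ref{reduction}, we may replace $Y$ by a finite \'etale cover at any stage. Let $B^\circ\subset B$ be a smooth dense Zariski open set over which $h$ and $b$ are submersions, and let $Y^\circ=h^{-1}(B^\circ)$. Fix a K\"ahler class $\kappa$ and give each fiber $G\subset Y^\circ$ the Ricci-flat metric in $\kappa|_G$.

Let $\sigma$ be the holomorphic $2$-form on $Y$ whose conjugate represents $P\ctr\kappa^2$. Up to a constant, $\sigma|_G$ is the metric dual of $\overline P$. On $\widehat G=T\times M$ write $P=P_T+P_M$ and $\sigma=\sigma_T+\sigma_M$.

\smallskip
\textbf{Step 1}: \emph{a local product structure.} This step follows an argument of \cite{DPPT}. The endomorphism $P\circ\sigma$ of $T_Y$ has constant characteristic polynomial. Hence $T_Y=\cF\oplus\cN$, where $\cN$ is its generalized kernel and $\cF$ is the sum of its other generalized eigenbundles. At a point of $Y^\circ$ the endomorphism takes values in $\im P$, and on $T_G$ it is a nonzero multiple of $PP^*$. Thus
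$$\cF=\im P,\qquad \cN\cap T_G=(\im P)^\perp\qquad\text{on }Y^\circ .$$
By continuity $P$ is a section of $\wedge^2\cF$ on all of $Y$. It is nondegenerate, because $P\circ\sigma$ is invertible on $\cF$.

Since $P$ is Poisson by Theorem \ref{HWthm}, the bundle $\cF$ is integrable. The inverse of $P$, extended by zero on $\cN$, is a holomorphic $2$-form. It is closed because $Y$ is compact K\"ahler, so its kernel $\cN$ is integrable too. Every point of $Y$ therefore has a polydisc of coordinates $(x,n)$ in which $\cF$ is spanned by the $\partial/\partial x_i$ and $\cN$ by the $\partial/\partial n_j$. In such a chart, $h$ depends only on $n$.

\smallskip
\textbf{Step 2}: \emph{extension of a local system.} Let $\mathbb E$ be the local system on $Y^\circ$ whose stalk at $y\in G$ is $\Hom(\Lambda,\CC)=H^1(T,\CC)$, where $\Lambda$ is any free abelian subgroup of finite index in $\pi_1(G,y)$. The class $\sigma_T$ is the orthogonal projection of $[\sigma]\in H^2(\widehat G,\CC)$ onto $\wedge^2H^1(\widehat G,\CC)$ for the Lefschetz form of $\kappa$. Since $[\sigma]$ and $\kappa$ are classes on $Y$, it is a flat section of $\wedge^2\mathbb E$. Its image is a local subsystem $\UU\subset\mathbb E$. The stalk of $\UU$ consists of the holomorphic $1$-forms on $T$ that vanish on $(\im P_T)^\perp$.

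We claim that $\UU$ extends to a local system on $Y$. Let $V\subset B^\circ$ be a ball and let $\widehat Y_V\to h^{-1}(V)$ be the cover with fundamental group $\Lambda$. A section $u$ of $\UU$ on $\widehat Y_V$ is a class in $H^1(\widehat Y_V,\CC)$ of type $(1,0)$ on each fiber. It maps to zero in $H^1(\widehat Y_V,\cO)$, so it is represented by a closed holomorphic $1$-form $\eta$.

Let $\zeta_u$ be the form equal to $\eta$ on $\cF$ and to zero on $\cN$. It depends only on $u$, and it determines $u$. The difference $\eta-\zeta_u$ vanishes on $\cF$ and on $\cN\cap T_G$, hence on the fibers, so it is pulled back from $V$. In the coordinates $(x,n)$, it follows that $d\zeta_u$ involves only the $dn_j$. But $\zeta_u=\sum\zeta_i\,dx_i$, so each term of $d\zeta_u$ involves some $dx_i$. Hence $d\zeta_u=0$, and the $\zeta_i$ do not depend on $n$.

In a chart around any point of $Y$, the set $Y^\circ$ is the product of a polydisc in $x$ with a dense Zariski open set in $n$. Thus the forms $\zeta_u$ have no monodromy there and extend holomorphically to the chart. This proves the claim.

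It also shows that the flat section $\sigma_T$ of $\wedge^2\UU$ defines a holomorphic $2$-form on $Y$. Applying $C_2(\kappa)^{-1}$ to its conjugate, we see that $P_T$ and $P_M$ are global sections of $\cT^2_Y$. We treat them separately.

\smallskip
\textbf{Step 3}: \emph{$P_T$ is inert.} By Selberg's lemma, after a finite \'etale cover the monodromy group of $\UU$ is torsion-free. The group $\pi_1(G)$ acts on $\UU$ through a finite quotient, hence trivially. So $\UU$ is the pullback of a local subsystem of $R^1h_*\CC$ on $B^\circ$, and $\im P_T$ is spanned by vector fields on $G$.

Suppose that $P_T$ is not inert. By Proposition \ref{algebraic}$(i)$, we have $\im P_T\not\subset\Lie S$ for very general $G$. Averaging over the Galois group of $\widehat G\to G$, we find a holomorphic $1$-form on $G$ that vanishes on $\Lie S$ but not on $\im P_T$. This form comes from the fiber of $b$, and it is not orthogonal to $\UU$. The class $\kappa$ polarizes $R^1h_*\RR$, so the orthogonal projection onto the subvariation $R^1b_*\CC$ is flat. We obtain a nonzero morphism of local systems $\UU\to R^1b_*\CC$.

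Let $N\subset\pi_1(B^\circ)$ be the image of the kernel of $\pi_1(Y^\circ)\to\pi_1(Y)$. It is a normal subgroup, and it acts trivially on $\UU$ by Step 2. Hence $\mathbb W=(R^1b_*\QQ)^N$ is nonzero. As a sum of isotypic components, $\mathbb W$ is a subvariation of Hodge structure \cite{Del}.

After shrinking $B^\circ$, it corresponds to a polarized abelian scheme $J\to B^\circ$, which is a quotient of the Albanese scheme of $b$. A multisection of $b$ gives a rational map $A\dashrightarrow J$ over $B$: send a point $z$ to the class of the zero-cycle $kz-Z$, where $Z$ is the fiber of the multisection and $k$ is its degree. This map is nonconstant on general fibers of $b$.

The monodromy of the family $h^*J$ over $Y^\circ$ factors through $\pi_1(Y)$. Its local period maps take values in a bounded symmetric domain, so they extend across $Y\setminus Y^\circ$ by Riemann's theorem and the maximum principle. Thus $h^*J$ extends to a smooth family $\mathcal J\to Y$ of polarized abelian varieties. The map $Y\dashrightarrow A\dashrightarrow J$ is a section $\tau$ of $\mathcal J$ over a dense Zariski open set.

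Let $\mathcal K$ be the quasi-projective coarse moduli space of polarized abelian varieties of this type with one marked point. The composite $Y\dashrightarrow A\dashrightarrow J\to\mathcal K$ is meromorphic, and $\mathcal J\to Y\times\mathcal K$ is finite. Hence $\tau$ is a meromorphic section. It is holomorphic, because $Y$ is smooth and the fibers of $\mathcal J$ contain no rational curves. We have produced a holomorphic map $Y\to\mathcal K$ that is nonconstant on $G$. This contradicts the definition of $h$.

\smallskip
\textbf{Step 4}: \emph{$P_M$ is inert.} The field $P_M$ is Poisson. Its general leaf is compact and is finitely covered by a product $M'$ of irreducible hyperk\"ahler manifolds. By Theorem \ref{weinstein} we may assume that $Y=M'\times Y'$. The leaf has maximal dimension, so $P_M$ is tangent to the first factor.

If $P_M$ is not inert, some irreducible factor of $M'$ has a nonconstant meromorphic function. Lemma \ref{HK} then gives a holomorphic map from $Y$ to a projective variety that is nonconstant on the leaves of $P_M$. These leaves lie in fibers of $h$, which is again a contradiction.
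\end{proof}

\section{A lifting proposition}

We begin with a single fiber.

\begin{lemma}\label{splitting}
Let $F=T\times M_1\times\dots\times M_r$ be a Beauville--Bogomolov product, and let $\varphi:F\to W$ be a holomorphic map to a compact Ricci-flat K\"ahler manifold. Let $\cE\subset T_W$ be a parallel subbundle such that $\varphi^*\cE\subset\im d\varphi$ at a general point. Then there is a holomorphic bundle map $s:\varphi^*\cE\to T_F$ with $d\varphi\circ s=\mathrm{id}$.
\end{lemma}

\begin{proof}
Write $d\varphi=(\alpha,\alpha')$ according to $T_W=\cE\oplus\cE^\perp$, and let $e$ be the rank of $\cE$. The line bundle $\det\cE$ is hermitian flat. By Bochner's principle, the nonzero section $\wedge^e\alpha$ of $\Omega_F^e\otimes\varphi^*\det\cE$ is parallel for a Ricci-flat metric on $F$. So $\alpha$ is everywhere surjective and its kernel is parallel. Therefore
$$\ker\alpha=V\oplus\bigoplus_{j\notin I}T_{M_j}$$
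for a subspace $V\subset\Lie T$ and a set $I\subset\{1,\dots,r\}$.

Let $c$ and $c'$ be the pullbacks of the K\"ahler forms of $\cE$ and $\cE^\perp$. They are closed and semipositive. For such a form, the maximal rank equals the numerical dimension $\nu$ of its class. At a general point $\im d\varphi=\varphi^*\cE\oplus\im\alpha'$, so $\nu(c+c')=\nu(c)+\nu(c')$.

The class of $c$ is the sum of the pullbacks of its restrictions $c_0,c_1,\dots,c_r$ to the factors $T,M_1,\dots,M_r$, and likewise for $c'$. Now $\nu$ is additive over the factors and subadditive on each factor. Hence
$$\nu(c_j+c_j')=\nu(c_j)+\nu(c_j')\qquad(0\leq j\leq r).$$

For $j\in I$ we have $\nu(c_j)=\dim M_j$. So $c_j'=0$, and $\alpha'$ vanishes on $T_{M_j}$. The constant representatives of $c_0$ and $c_0'$ are obtained by averaging over $T$. Their kernels are $V$ and a subspace $V'$ on which $\alpha'$ vanishes identically. The equality for $j=0$ says that $V+V'=\Lie T$.

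Choose a complement $V''\subset V'$ of $V$. Then $d\varphi$ maps $V''\oplus\bigoplus_{j\in I}T_{M_j}$ isomorphically onto $\varphi^*\cE$.
\end{proof}

Let $f:X\to Y$ be a surjective map of minimal manifolds, with projective reductions $g:X\to Z$ and $h:Y\to B$. There is a morphism $p:Z\to B$ with $h\circ f=p\circ g$.

\begin{prop}\label{lift}
There are a $\CC$-linear morphism of sheaves and a linear map
$$\ell:\cS_Y\to p_*\cS_X,\qquad \ell:H^0(B,\cT_Y^2)\to H^0(Z,\cT_X^2)$$
such that $df(\ell\xi)=\xi\circ f$ for all $\xi$.
\end{prop}

\begin{proof}
Let $\xi$ be a local section of $\cS_Y$ (case $q=1$) or a global section of $\cT^2_Y$ (case $q=2$). It is inert, by Proposition \ref{algebraic} or Theorem \ref{inert}.

\smallskip
\textbf{Step 1}: \emph{lifting on a very general fiber.} Let $a_X:X\dashrightarrow A_X$ and $a_Y$ be the algebraic reductions, and let $\Gamma\subset Y\times A_X$ be the image of $(f,a_X)$. The fibers $\Gamma_y$ define a meromorphic map from $Y$ to a Chow variety of $A_X$, and this map factors through $a_Y$. So $\ker da_Y\oplus0$ is tangent to $\Gamma$ at a general point. Since $X\dashrightarrow\Gamma$ is generically submersive,
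\begin{equation}\label{onto}
\ker da_Y\subset df(\ker da_X)\qquad\text{at a general point of }X.
\end{equation}

Let $F$ be a very general fiber of $g$ lying over the domain of $\xi$, and let $G$ be the fiber of $h$ containing $f(F)$. Write $\widehat F=T_X'\times M_X$ for its split cover, with $T'_X$ a torus, and let $S_X\subset T'_X$ be as in Proposition \ref{algebraic}. Consider
$$\varphi=(f,\mathrm{pr}):\widehat F\longrightarrow G\times T'_X/S_X .$$
The field $\xi|_G$ is parallel. Let $\cE\subset T_G$ be its span if $q=1$, and its image if $q=2$. This is a parallel subbundle, and it lies in $\ker da_Y$ because $\xi$ is inert.

By \eqref{onto} and Proposition \ref{algebraic}$(i)$ for $X$, Lemma \ref{splitting} applies to $\varphi$ and $\cE\oplus0$. Lift $\xi$ by $\wedge^qs$ and average over the Galois group of $\widehat F\to F$. We get $\xi_0\in H^0(F,\wedge^qT_F)$ with $df(\xi_0)=\xi\circ f$. If $q=1$, then also $\xi_0\in\Lie S_X$.

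\smallskip
\textbf{Step 2}: \emph{a formula for the lift.} Fix K\"ahler classes $\kappa_X$ and $\kappa_Y$. Put $c=f^*\kappa_Y+\theta_X$ if $q=1$, and $c=f^*\kappa_Y$ if $q=2$. Let
$$E=C_q(\kappa_X)^{-1}C_q(c)\in\operatorname{End}(\cT^q_X).$$
Apply Lemma \ref{positive} to $\varphi$ if $q=1$, and to $f|_F$ if $q=2$. It shows that $E$ is diagonalizable on $F$ and that $df$ vanishes on its kernel. Let $\rho$ be given by Lemma \ref{polynomial}, and define
$$\ell\xi=\rho(E)\,C_q(\kappa_X)^{-1}\,f^*\big(C_q(\kappa_Y)\xi\big),$$
where $f^*:R^qh_*\cO_Y\to p_*R^qg_*\cO_X$ is the pullback. By Theorem \ref{HWthm}, this is a holomorphic field on the whole inverse image of the domain of $\xi$, including the singular fibers.

On $F$ we have $f^*(C_q(\kappa_Y)\xi)=C_q(c)\xi_0$. Hence $\ell\xi|_F=\rho(E)E\xi_0$, which differs from $\xi_0$ by an element of $\ker E$. So $df(\ell\xi)=\xi\circ f$ on very general fibers, and therefore everywhere. If $q=1$, both $\xi_0$ and $\ker E$ lie in $\Lie S_X$, so $\ell\xi$ is a section of $\cS_X$.
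\end{proof}

\section{Deformation of surjective maps}

\begin{proof}[Proof of Theorem \ref{tree}]
We keep the notation of Section 2 for the root $Y$ and fix a K\"ahler class $\kappa$ on it. Choose \v Cech cocycles $v^{(k)}$ representing a basis of $H^1(B,\cS_Y)$, and a basis $(P_l)$ of $H^0(B,\cT^2_Y)$. Let $R_N=\CC[u,t]/\mathfrak m^{N+1}$ with $\mathfrak m=(u,t)$, and put
$$v=\sum_k u_kv^{(k)},\qquad \Pi=\sum_l t_lP_l .$$

\textbf{Step 1}: \emph{a Lie algebra acting on the whole diagram.} On $Y$, consider the sheaf
$$\mathfrak g_N=(\cO_Y\otimes R_N)\oplus(h^{-1}\cS_Y\otimes\mathfrak mR_N),$$
with brackets $[H,H']=\Pi(dH,dH')$, $[w,H]=w(H)$ and $[w,w']=0$. By Theorem \ref{HWthm} it is a sheaf of Lie algebras. It is nilpotent, and the constants $R_N$ are central.

Let $X$ be a vertex and let $f_X:X\to Y$ be the composite of the arrows from $X$ to the root. Apply Proposition \ref{lift} along these arrows. We obtain lifts $w_X$ of the local sections $w$ of $\cS_Y$, and a lift $\Pi_X$ of $\Pi$. Their Schouten brackets vanish, by Theorem \ref{HWthm} for $X$. Hence
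$$w\mapsto w_X,\qquad H\mapsto\Pi_X(df_X^*H,\,\cdot\,)$$
is an action of $f_X^{-1}\mathfrak g_N$ on $\cO_X\otimes R_N$ by derivations that vanish modulo $\mathfrak m$. The constants act trivially. The actions commute with the arrows of the diagram and kill the local functions pulled back from the projective reductions.

The algebra also acts on $\widetilde Y$. Indeed, it acts on $Y$ through inert vector fields, by Theorem \ref{inert}. If $\xi$ is such a local field and $L$ is locally trivialized, then $\xi(s_i)/s_i$ is independent of $i$. This function is holomorphic outside the base locus, which has codimension at least two, hence everywhere. So $\xi$ preserves the base ideal, and it lifts to $\widetilde Y$ by functoriality of the principalization. The lift kills the local functions pulled back from $A$.

\smallskip
\textbf{Step 2}: \emph{gluing.} We use the induction of \cite[Proposition 3.2]{HW}. The map $H^2(Y,\CC)\to H^2(Y,\cO_Y)$ is surjective. Choose a finite Stein cover $(V_i)$ of $Y$ so fine that:
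\begin{itemize}
\item this surjectivity holds for the \v Cech groups of the cover;
\item $v$ induces a cocycle $(v_{ij})$ on it;
\item the differences of local potentials of $\kappa$ are real parts of holomorphic functions $H_{ij}^0$.
\end{itemize}
Then $\delta H^0$ is locally constant, and $(dH^0_{ij})$ represents a nonzero multiple of $\kappa$ in $H^1(Y,\Omega_Y^1)$.

For $i<j$ we construct compatible sections $H^N_{ij}$ of $\cO_Y\otimes R_N$ such that the elements $\gamma_{ij}=\exp(H^N_{ij})\exp(v_{ij})$ of $\exp\mathfrak g_N$ satisfy
$$\gamma_{ij}\gamma_{jk}=\exp(c_{ijk})\gamma_{ik}\qquad(i<j<k)$$
with $c_{ijk}$ locally constant. Whenever such a defect $c$ is central, associativity gives $\delta c=0$.

Suppose that $H^N$ has been found, and let $I=\mathfrak m^{N+1}R_{N+1}$. Lift $H^N$ and $c$ by a linear section of $R_{N+1}\to R_N$. Since $v$ is a cocycle, the new defect is $c+e$, with $e$ a cochain in $\cO_Y\otimes I$. It is central because $\mathfrak mI=0$, so $e$ is a cocycle. Write $e=\delta k+e'$ with $e'$ locally constant, and subtract $k$ from the lift of $H^N$. This gives $H^{N+1}$.

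The constants act trivially, so the $\gamma_{ij}$ act as cocycles on each vertex and on $\widetilde Y$. Regluing the trivial deformations by them gives a formal deformation of the diagram. The projective reductions and the maps $\mu$ and $\widetilde a$ extend to it. By Lemma \ref{versal}$(i)$, there is a convergent deformation of all these data, over a smooth germ, with the same first order part. Its Kodaira--Spencer image $V\subset H^1(Y,T_Y)$ is spanned by the classes of the $v^{(k)}$ and the classes $P_l\ctr\kappa$.

\smallskip
\textbf{Step 3}: \emph{projective fibers.} Identify $H^2(Y,\cO_Y)$ with $H^2(\widetilde Y,\cO_{\widetilde Y})$. We claim that
\begin{equation}\label{green}
V\ctr\kappa+\widetilde a^*H^2(A,\cO_A)=H^2(Y,\cO_Y).
\end{equation}
Take $\eta\in H^2(Y,\cO_Y)$ and use the Leray spectral sequence of $h$. The image of $(P\ctr\kappa)\ctr\kappa$ in $H^0(B,R^2h_*\cO_Y)$ is a fixed nonzero multiple of $C_2(\kappa)P$. So by Theorem \ref{HWthm} we may assume that $\eta$ has zero image there. It then has a class $\overline\eta\in H^1(B,R^1h_*\cO_Y)$.

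For $w\in H^1(B,\cS_Y)$, the corresponding class of $w\ctr\kappa$ is $\pm C_1(\kappa)w$. By Proposition \ref{algebraic}$(iii)$, we may therefore assume that $\overline\eta$ lies in $H^1(B,R^1b_*\cO_A)$. Subtract from $\eta$ its projection to the summand $H^2(A,\cO_A)$, given by the left inverse in the same proposition. Now $\overline\eta=0$. So $\eta$ comes from $H^2(B,\cO_B)$, and hence from $A$. This proves \eqref{green}.

Apply Proposition \ref{density} to $\widetilde a:\widetilde Y\to A$ and the nef class $\mu^*\kappa$. It gives $s_i\to0$ with $\widetilde Y_{s_i}$ projective. The manifold $Y_{s_i}$ is K\"ahler and is dominated by $\widetilde Y_{s_i}$. It is therefore Moishezon, and hence projective.
\end{proof}

\begin{proof}[Proof of $(ii)\Rightarrow(i)$ in the Main Theorem]
We use induction on the number of non-projective vertices. If there is one, follow the arrows until reaching a non-projective vertex $Y$ that is either a root or maps to a projective vertex. The vertices from which $Y$ can be reached form a rooted tree with root $Y$. None of them is projective, since they all dominate $Y$.

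Deform this tree by Theorem \ref{tree} and keep the other vertices fixed. The only arrow that can join the tree to the rest of the diagram is the one leaving $Y$. It factors through the projective reduction of $Y$, so it extends.

For small $s$, the deformed vertices are K\"ahler and the deformed arrows are surjective. The vertices are also minimal. Indeed, their projective reductions extend, so by Proposition \ref{reduction} their canonical classes are pullbacks of semipositive classes.

The diagrams over the points $s_i$ have fewer non-projective vertices. By induction they have algebraic approximations, and Lemma \ref{versal}$(ii)$ concludes the proof.
\end{proof}

\section{Diagrams without algebraic approximation}

The examples use Voisin's torus \cite{Voi04}. The polynomial $t^4+t+1$ has no real root. It is irreducible modulo $2$, and modulo $3$ it has an irreducible cubic factor, so its Galois group is $\mathfrak S_4$. Let $\Lambda=\mathbb Z[t]/(t^4+t+1)$. An isomorphism of algebras $\Lambda\otimes\RR\simeq\CC^2$ makes $T=(\Lambda\otimes\RR)/\Lambda$ a complex torus. Multiplication by $t$ is an automorphism $\phi$ of $T$.

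\begin{lemma}[Voisin]\label{voisin}
There is no polarizable Hodge structure of type $\{(-1,0),(0,-1)\}$ on $\Lambda_\QQ$ for which $\phi$ is an endomorphism.
\end{lemma}

\begin{proof}
The $(-1,0)$-part would be the sum of two eigenlines of $\phi$, and a polarization would vanish on this plane. The Galois group permutes the pairs of eigenlines transitively. The polarization is rational, so it would be zero.
\end{proof}

Let $D$ be the dihedral group of order $8$ acting on $T\times T$, generated by
$$\epsilon(x,y)=(x,-y),\qquad\tau(x,y)=(y,x).$$
The group $D$ also acts freely on some abelian variety $W$. To see this, embed each cyclic subgroup $C\subset D$ in an elliptic curve $E$, and let $W_C$ be the set of maps $w:D\to E$ with $w(cg)=w(g)+c$ for $c\in C$. The group $D$ acts on $W_C$ by right translation of the argument, and $C$ acts freely. Take $W=\prod_CW_C$.

Put $X=T\times T\times W$ and let $\pi:X\to Y=X/D$ be the quotient map. Both $X$ and $Y$ are compact flat K\"ahler manifolds, and in particular they are minimal.

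\begin{proof}[Proof of $(i)\Rightarrow(ii)$ in the Main Theorem]
Suppose first that $Q$ has an oriented cycle, and choose a simple one. Put $T$ at every vertex, $\phi$ on one arrow of the cycle, and the identity on all other arrows. In any deformation, going around the cycle gives a holomorphic self-map that acts as $\phi$ on $H_1$. By Lemma \ref{voisin}, the vertices of the cycle never become projective.

Suppose next that $Q$ has no oriented cycle, but that two arrows $\alpha$ and $\beta$ leave a vertex $v$. Let $U$ be the set of vertices from which $v$ can be reached, including $v$. No arrow enters $U$ from outside, and the targets of $\alpha$ and $\beta$ are not in $U$. Put $X$ at the vertices of $U$ and $Y$ at the others. Let $\psi(x,y,w)=(x,y+\phi x,w)$. Put $\pi\circ\psi$ on $\beta$, put $\pi$ on the other arrows leaving $U$, and put the identity on the remaining arrows.

In a small deformation, $\alpha$ and $\beta$ remain \'etale Galois covers. Thus both $D$ and $\psi^{-1}D\psi$ preserve the Hodge structure on
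$$H_1(X_{v,s},\QQ)=\Lambda_\QQ\oplus\Lambda_\QQ\oplus H_1(W,\QQ).$$
So does $n=\frac12(\epsilon-\psi^{-1}\epsilon\psi)$, which sends $(x,y,w)$ to $(0,\phi x,0)$. The image of $n$ is a sub-Hodge structure isomorphic to $\Lambda_\QQ$, and $n\circ\tau$ acts on it as $\phi$. By Lemma \ref{voisin}, $X_{v,s}$ is not projective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embedding}]
Fix $w_0\in W$ and let $j(x)=\pi(x,\phi x,w_0)$. This is an embedding, because $D$ acts freely on $W$.

Suppose that a morphism $j':T'\to Y'$ of projective manifolds induces the same homomorphism on fundamental groups. Let $X'\to Y'$ be the Galois cover corresponding to $\pi_1(X)$. Then
$$H_1(X',\QQ)=\Lambda_\QQ\oplus\Lambda_\QQ\oplus H_1(W,\QQ)$$
carries a polarizable $D$-invariant Hodge structure. The map $j'$ lifts to $X'$, so $\Gamma=\{(x,\phi x,0)\}$ is a sub-Hodge structure.

The operators $1+\epsilon$ and $\tau(1-\epsilon)$ are morphisms of Hodge structures. They send $(x,\phi x,0)$ to $(2x,0,0)$ and $(2\phi x,0,0)$ respectively. Hence the first summand $\Lambda_\QQ$ is a polarizable sub-Hodge structure on which $\phi$ acts as an endomorphism. This contradicts Lemma \ref{voisin}.
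\end{proof}

\end{document}
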